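# Computing the Reidemeister distance between knot and link diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ and $D'$ be two knot or link diagrams with $n$ crossings in total. Their *Reidemeister distance* is the smallest number of Reidemeister moves that turn $D$ into $D'$. Deciding whether this distance is at most $k$ is NP-hard, and exhaustive search decides it for knots in time $(n+k)^{O(k)}$.

We give a deterministic algorithm for knots with running time $2^{O(k\log k)}n^2\log n$, so the problem is fixed-parameter tractable. The algorithm extends to links, parameterized by $k$ and the number of components. We also prove that the second parameter cannot be dropped: for general links, the problem is W[2]-hard parameterized by $k$.

**Keywords:** Reidemeister moves · Knot diagrams · Planar maps · Parameterized complexity

## 1 Introduction

A *diagram* of a knot or link is a generic projection to the plane that records the upper strand at every crossing. A *Reidemeister move* changes a diagram inside a disk. It adds or removes a kink (type I), adds or removes a bigon (type II), or slides a strand across a crossing (type III). By Reidemeister's theorem, two diagrams represent the same link exactly when such moves connect them. The REIDEMEISTER DISTANCE problem asks whether at most $k$ moves suffice.

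The number of moves has been studied at length, because any computable bound on it gives an algorithm for link equivalence. For the unknot, Hass and Lagarias [9] proved an exponential upper bound, Lackenby [13] a polynomial one, and Hass and Nowik [10] a quadratic lower bound. Coward and Lackenby [5] gave a bound for all links, and Lackenby [14] recently obtained a polynomial bound for each fixed link type.

Computing the exact number is hard. Koenig and Tsvietkova [12] showed that REIDEMEISTER DISTANCE is NP-hard, and de Mesmay, Rieck, Sedgwick and Tancer [7] showed that this holds even when $D'$ is a circle without crossings. The work closest to ours is that of Legrand-Duchesne, Rai and Tancer [15], who determined the parameterized complexity of this special case. They proved it W[P]-complete parameterized by the *defect* $2k-n$. They also observed that it can be solved in time $k^{O(k)}+O(|D|)$, because a yes-instance has at most $2k$ crossings. That observation does not apply to two arbitrary diagrams, which can be close to each other and still be large. To our knowledge, the complexity of the general problem parameterized by $k$ was open, both for knots and for links.

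In this paper we settle both cases.

- For knots, the problem can be solved in time $2^{O(k\log k)}n^2\log n$ (Theorem 1). The dependence on $k$ is of the same form as in the special case of [15].
- For links with $c$ components, it can be solved in time $(k+c)^{O(k+c)}n^2\log n$ (Theorem 2).
- For links with any number of components, it is W[2]-hard parameterized by $k$ (Theorem 3).

The algorithm faces two obstacles. The crossings are unlabeled, so we do not know where the diagrams differ. Moreover, a type II move can join two far-apart edges of a large face. We show that a short solution leaves most of the diagram untouched, and that collapsing the untouched part leaves a *pattern* of size $O(k)$ from which the number of moves can be computed. It remains to find the patterns that occur. Moves preserve the order of the untouched crossings along the knot. Hence, once starting points are chosen, each crossing has only $O(k)$ possible partners, as in banded algorithms for edit distance [17]. This gives a constraint satisfaction problem, which we solve with color coding [1, 16] and Klein's contraction version [11] of Baker's layering technique [2].

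The hardness proof rests on the fact that a component occurring in both diagrams can serve as a spare part. We build a gadget that, when run at minimum cost, must take in one set of knots before it can release an identical set. Finding the spare copies cheaply is an instance of SET COVER.

## 2 Preliminaries

**Diagrams and moves.** We work in the piecewise linear category and regard the plane as $S^2\setminus\{\infty\}$. Components are unoriented and unordered. Two diagrams are equal if an orientation-preserving homeomorphism of the plane carries one to the other. Diagrams are given combinatorially, including the nesting of their connected pieces. We assume that $n\ge2$, $k\ge 1$, and that both diagrams have $c$ components.

> REIDEMEISTER DISTANCE
> **Given:** Two link diagrams $D$ and $D'$.
> **Parameter:** $k$.
> **Question:** Can $D$ be transformed into $D'$ by at most $k$ Reidemeister moves?

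A move takes place in a closed disk that contains at most three strands and three crossings. It does not change which points on the boundary of the disk are joined by strands. Homeomorphisms carry moves to moves, so we postpone all homeomorphisms to the end of a sequence. Thus nothing changes outside the disks of the moves.

**Maps.** A *dart* of a plane graph is an end of an edge. The involution $\alpha$ exchanges the two darts of each edge, and the *rotation* $\sigma$ sends a dart to the next dart around its vertex. The cycles of $\varphi=\sigma\alpha$ are the face boundaries. A *map* is a set of colored darts with such permutations. The map of a connected plane graph determines the graph up to an orientation-preserving homeomorphism of $S^2$.

We turn $D$ into a connected plane graph $G$ as follows. Make $\infty$ a vertex, and add at most $c$ disjoint arcs, called *ties*, that connect $\infty$ and all pieces of $D$. A tie meets $D$ only in its ends. Each end is $\infty$ or a non-crossing point of $D$, which becomes a vertex. Color the darts at crossings *over* or *under*, the darts of ties *tie*, and the others *neutral*. Construct $G'$ from $D'$ in the same way, and denote its permutations by $\alpha',\sigma',\varphi'$.

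**Parameterized complexity.** A problem is *fixed-parameter tractable* if it can be solved in time $f(k)\,|x|^{O(1)}$ on input $x$, for a computable $f$. A W[2]-hard problem, such as SET COVER parameterized by the size of the cover, has no such algorithm unless FPT = W[2]. See [6] for these notions and for treewidth. We use three standard facts.

**Fact 1** ([16]). *In time $2^{O(m)}N\log N$ one can construct $2^{O(m)}\log N$ functions $[N]\to[m]$ such that every subset of $[N]$ of size at most $m$ is mapped injectively by one of them.*

**Fact 2** ([11]). *Let $G$ be a connected plane graph. Define the level of a face as its distance from a fixed face in the dual graph. Let $Z_i$ be the set of edges that separate levels $j$ and $j+1$ for some $j\equiv i\pmod p$. Then contracting $Z_i$ gives a graph of treewidth $O(p)$.*

Indeed, deleting the duals of $Z_i$ leaves pieces that span at most $p$ levels, and these have treewidth $O(p)$ [2, 6]. Deletion is dual to contraction, and duality changes treewidth by at most one [4].

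**Fact 3.** *Let $H$ be a graph of treewidth at most $w$. Each vertex has at most $q$ states, where $q\ge 2$. Each state carries a subset of a set $\Omega$, called its load, and each edge allows certain pairs of states. In time $q^{O(w)}2^{O(|\Omega|)}|H|$ one can decide whether some allowed choice of states has loads that partition $\Omega$.*

This is dynamic programming over a tree decomposition of width $O(w)$, found by [3]. The tables are indexed by the states in a bag and the union of the loads of the forgotten vertices.

## 3 Structural results

**Definition 1.** An *alignment* of $G$ and $G'$ consists of:

1. a set of *frozen* vertices in each graph, all of whose darts are colored over or under;
2. a set of *quiet* edges in each graph, all of whose ends are frozen;
3. a color-preserving bijection $\psi$ from the darts at frozen vertices of $G$ to those of $G'$.

We require that $\psi\sigma=\sigma'\psi$, that $\psi$ maps the darts of quiet edges onto the darts of quiet edges, and that $\psi\alpha=\alpha'\psi$ on these darts.

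The frozen vertices and quiet edges form the *frozen subgraph*. Every dart has one of three *kinds*. It is *quiet* if its edge is quiet, *loose* if its vertex is not frozen, and a *port* otherwise. Quiet darts and ports are called *frozen*. Ports and loose darts are called *active*. The *size* of the alignment is the larger of the numbers of active darts in $G$ and in $G'$.

**Definition 2.** The *skeleton* $\Sigma$ of $G$ is the following map on the active darts. The involution $\alpha_\Sigma$ is the restriction of $\alpha$. The dart $\varphi_\Sigma(d)$ is the first active dart among $\varphi d,\varphi^2d,\dots$. The rotation is $\sigma_\Sigma=\varphi_\Sigma\alpha_\Sigma$. The skeleton $\Sigma'$ of $G'$ is defined in the same way.

**Lemma 1.** *The rotation $\sigma_\Sigma$ agrees with $\sigma$ on loose darts. On ports it is a permutation that depends only on the frozen subgraph and the rotations at its vertices. In particular, $\psi\sigma_\Sigma=\sigma_{\Sigma'}\psi$ on ports.*

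*Proof.* The dart $\sigma_\Sigma(d)$ is the first active dart among $\sigma d,\varphi\sigma d,\varphi^2\sigma d,\dots$. If $d$ is loose, then $\sigma d$ is already active. If $d$ is a port, then this sequence follows quiet edges between frozen vertices until it reaches a port. ∎

The *pattern* of the alignment is the pair $(\Sigma,\Sigma')$, with the kinds of the darts recorded and with each port $d$ identified with $\psi(d)$. We consider patterns up to isomorphism. An *abstract pattern* is any pair of maps that share a set of ports, where this set is closed under both rotations and has the same rotation and colors in both maps.

Skeletons have a topological description. Let $M$ be a thin regular neighborhood of the frozen subgraph. The sequence in the proof of Lemma 1 traces a boundary circle of $M$ from one port to the next. A boundary circle without ports runs along a whole face boundary, and since $G$ is connected, it bounds an empty disk.

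Remove $M$ and these empty disks from $S^2$. Cap each remaining boundary circle with a disk, and join the ports on the circle to the center of the cap, which we call a *pillar*. The result is a disjoint union of spheres carrying a graph whose map is $\Sigma$. The faces of this graph are disks, because each arises from a face of $G$ by trimming along parts of its boundary and attaching sectors of caps. Hence $\Sigma$ determines the result.

Erasing the ties, while keeping the point $\infty$, gives the *picture* of $\Sigma$. We allow Reidemeister moves on a picture in disks that avoid the pillars and $\infty$. Two pictures are equal if an orientation-preserving homeomorphism carries one to the other and respects $\infty$ and each individual port.

**Definition 3.** The *cost* of an alignment is the least number of moves that transform the picture of $\Sigma$ into the picture of $\Sigma'$.

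The cost may be infinite, and it depends only on the pattern.

**Lemma 2.** *If $G$ and $G'$ have an alignment of cost at most $k$, then $D$ and $D'$ are at distance at most $k$.*

*Proof.* The disks of the moves avoid the pillars, so after shrinking the caps we may assume that they avoid the caps. We can then perform the same moves on $D$ outside $M$. Let $D^*$ be the result.

The final homeomorphism between the pictures may be chosen to send caps to caps. The bijection $\psi$ gives an orientation-preserving homeomorphism from $M$ to the corresponding neighborhood for $G'$. On every boundary circle with ports, these two homeomorphisms preserve orientation and agree on the ports, so they can be adjusted to coincide. Their union extends over the empty disks. We obtain an orientation-preserving homeomorphism of $S^2$ that fixes $\infty$ and carries $D^*$ to $D'$. ∎

From now on, let $m=26(k+c)$.

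**Lemma 3.** *If $D$ and $D'$ are at distance at most $k$, then $G$ and $G'$ have an alignment of size at most $m$ and cost at most $k$. Moreover, the link components of $D$ and $D'$ can be paired and oriented so that $\psi$ maps the frozen darts of each component onto those of its partner, preserving their directions and their cyclic order.*

*Proof.* Take a sequence of at most $k$ moves, and identify $D'$ with its last diagram. Freeze the crossings of $D$ that lie in none of the disks of the moves. Declare an edge of $D$ quiet if it meets none of the disks and contains no end of a tie of $G$ or $G'$. These vertices and edges belong to both $G$ and $G'$, and we let $\psi$ be the identity.

A disk meets at most nine edges of the current diagram, and an edge of $D$ that missed the earlier disks is still an edge. So at most $9k$ edges of $D$ meet a disk. If $D$ has $n_0$ crossings, then at least $2n_0-9k-4c$ edges are quiet. Each of $G$ and $G'$ has at most $2(n_0+2k)+3c$ edges. Hence the size is at most $2(13k+7c)\le m$.

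Choose $M$ disjoint from the disks and the ties. The same cutting and capping then produces the pictures of both skeletons, and the given moves transform the first into the second. The last assertion holds because no move changes how the strands join the boundary points of its disk. ∎

**Lemma 4.** *Given the pattern of an alignment of size at most $m$, we can decide in time $m^{O(m)}$ whether its cost is at most $k$.*

*Proof.* A picture reached within $k$ moves has $O(m)$ vertices, edges and circles. It is described by the maps of its connected pieces, together with the grouping of their face boundaries and of $\infty$ into regions. There are $m^{O(m)}$ such descriptions, and two of them can be compared by trying all bijections.

A move is specified by its type, its crossing information, and at most three sides of edges. For a type II move that splits a region, we must also say how $\infty$ and the other boundary components of the region are distributed. Breadth-first search therefore takes time $m^{O(m)}$. ∎

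## 4 The algorithm

### 4.1 Overview of the algorithm

By Lemmas 2–4, it suffices to compute a list of patterns such that every listed pattern comes from an alignment, and the pattern from Lemma 3 is listed whenever the answer is yes.

Number the darts of $G$ by $1,\dots,N$ and those of $G'$ by $1,\dots,N'$, and identify darts with their numbers. An alignment is *increasing* if $\psi$ is an increasing function. A *jump* is a pair $d,d+1$ of darts of $G$ whose vertices are neither equal nor adjacent. Most of this section is devoted to the following statement.

**Proposition 1.** *Let $G$ and $G'$ be connected plane graphs of maximum degree at most four, with numbered darts and $O(m)$ colors. Suppose that $G$ has at most $m$ jumps. Then the patterns of all increasing alignments of size at most $m$ can be listed in time $m^{O(m)}N\log N$.*

We may assume that $|N-N'|\le m$, since otherwise the list is empty. There are $m^{O(m)}$ abstract patterns of size at most $m$, and we test each one separately. Fix such a pattern $(\Sigma,\Sigma')$.

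We describe the alignment by local conditions on $G$. The darts of one loose vertex of $G'$ may be encountered in distant parts of $G$, so we recognize them by a labeling of $G'$ chosen in advance. Let $\mathcal H$ be the family obtained by composing the functions of Fact 1, on the darts of $G'$, with all functions from $[m]$ to the darts of $\Sigma'$ and an extra symbol $\bot$. It has $m^{O(m)}\log N$ members. Every function from at most $m$ darts of $G'$ to the darts of $\Sigma'$ extends to a member of $\mathcal H$.

### 4.2 States and constraints

A *state* of a dart $d$ of $G$ consists of:

- a kind (quiet, port or loose);
- a label $\lambda(d)$, which is a dart of $\Sigma$ or $\bot$;
- two integers $s(d),t(d)\in\{0,\dots,N'\}$, each within $m+1$ of $d$.

We say that $d$ *skips* the darts $x$ of $G'$ with $s(d)<x<t(d)$. The last dart $N$ also skips all $x>t(N)$. For $h\in\mathcal H$, consider the following constraints.

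**(C1)** We have $s(1)=0$, and $s(d+1)=t(d)$ for $d<N$. If $d$ is loose then $t(d)=s(d)$, and otherwise $t(d)>s(d)$.

**(C2)** A dart $d$ is loose if and only if $\sigma d$ is. If $d$ is not loose, then $t(\sigma d)=\sigma't(d)$, and $d$ and $t(d)$ are both colored over or both colored under.

**(C3)** A dart $d$ is quiet if and only if $\alpha d$ is. If $d$ is quiet, then $t(\alpha d)=\alpha't(d)$ and $\lambda(\varphi d)=\lambda(d)$.

**(C4)** If $d$ is active, then $\lambda(d)$ is a dart of $\Sigma$ with the kind and color of $d$. Moreover, $\lambda(\alpha d)=\alpha_\Sigma\lambda(d)$ and $\lambda(\varphi d)=\varphi_\Sigma\lambda(d)$.

**(C5)** If $d$ is a port and $x=t(d)$, then $h(x)=\lambda(d)$ and $h(\alpha'x)=\alpha_{\Sigma'}h(x)$. If $d$ skips $x$, then $h(x)$ is a loose dart of $\Sigma'$ with the color of $x$, and $h(\alpha'x)=\alpha_{\Sigma'}h(x)$ and $h(\sigma'x)=\sigma_{\Sigma'}h(x)$.

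**(C6)** The function $\lambda$ maps the active darts bijectively to the darts of $\Sigma$. The function $h$ maps the skipped darts bijectively to the loose darts of $\Sigma'$.

**Lemma 5.** *There is an increasing alignment with pattern $(\Sigma,\Sigma')$ if and only if (C1)–(C6) can be satisfied for some $h\in\mathcal H$.*

*Proof.* Suppose that such an alignment exists, and identify its skeletons with $\Sigma$ and $\Sigma'$. Choose $h\in\mathcal H$ extending this identification on the active darts of $G'$. Give each dart its true kind. Let $\lambda(d)$ be the first active dart among $d,\varphi d,\varphi^2d,\dots$, or $\bot$ if there is none. Let $t(d)$ be the image under $\psi$ of the largest frozen dart that is at most $d$, or $0$ if there is none. Define $s$ by (C1).

Each graph has at most $m$ loose darts, so $|t(d)-d|\le m$. The skipped darts are exactly the loose darts of $G'$. All constraints now follow from the definitions and Lemma 1. We call this assignment *canonical*.

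Conversely, suppose that the constraints hold, and let $\psi$ be the restriction of $t$ to the darts that are not loose. By (C1), $\psi$ is increasing, and its image consists of the darts that are not skipped. By (C2) and (C3), it defines an alignment.

By (C4) and (C6), $\lambda$ is a bijection from the active darts to $\Sigma$ that respects kinds, colors and $\alpha$. Let $d$ be active, and let $e$ be the next active dart on its face. Then $\lambda(e)=\lambda(\varphi d)$ by (C3), and this equals $\varphi_\Sigma\lambda(d)$ by (C4). So $\lambda$ is an isomorphism from the skeleton of $G$ to $\Sigma$.

The active darts of $G'$ are the skipped darts and the images of the ports. By (C5) and (C6), $h$ maps them bijectively to $\Sigma'$ and respects kinds, colors, $\alpha'$, and the rotation at loose darts. On ports we have $h\psi=\lambda$. By Lemma 1, and because $\Sigma$ and $\Sigma'$ have the same rotation on ports, $h$ also respects the rotation there. Hence the alignment has the required pattern. ∎

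The graph $G$ may have large treewidth, so we contract a part of it on which nothing happens. Call a state of $d$ *idle* if $d$ is quiet, $\lambda(d)=\bot$, and $s(d)=t(d)-1$. Let $Z_0,\dots,Z_{8m}$ be the edge sets of Fact 2 for $p=8m+1$.

**Lemma 6.** *For every canonical assignment there is an $i$ such that all darts at all vertices incident with $Z_i$ are idle.*

*Proof.* Call a face *busy* if it contains an active dart, or a dart with $t(d)-s(d)>1$. There are at most $2m$ busy faces, and all darts on the other faces are idle.

Suppose that an edge separates levels $j$ and $j+1$. Since degrees are at most four, the faces around its ends have levels between $j-1$ and $j+2$. Each busy face therefore excludes at most four values of $i$. At most $8m$ values are excluded in total. ∎

### 4.3 Correctness and running time

*Proof of Proposition 1.* For each abstract pattern, each $h\in\mathcal H$ and each $i$, we search for a solution of (C1)–(C6) in which all darts at vertices incident with $Z_i$ are idle. By Lemmas 5 and 6, the pattern should be listed exactly when one of these searches succeeds.

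Obtain $H$ from $G$ by adding an edge for every jump and contracting $Z_i$. Adding an edge raises the treewidth by at most one, so $H$ has treewidth $O(m)$ by Fact 2.

A state of a vertex of $H$ assigns states to all darts at the corresponding vertices of $G$, subject to the constraints that involve only these darts. An uncontracted vertex has $m^{O(1)}$ states. A contracted vertex corresponds to a connected subgraph all of whose darts are idle. By (C2) and (C3), the value of $t$ on one of these darts determines all the others. So this vertex has $O(m)$ states, and each can be computed and checked by one traversal of the subgraph.

Every remaining constraint in (C1)–(C5) concerns two adjacent vertices of $H$. All states and edge relations can be computed in time $m^{O(1)}N$.

To express (C6), let $\Omega$ consist of the darts of $\Sigma$ and the loose darts of $\Sigma'$. The load of a state consists of the labels of its active darts and the $h$-values of the darts that it skips. We discard states in which one of these values repeats. Then (C6) says that the loads partition $\Omega$.

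By Fact 3, one search takes time $m^{O(m)}N$. There are $m^{O(m)}\log N$ searches. ∎

The algorithm for knots is as follows.

> **Algorithm 1.**
> 1. Construct $G$ and $G'$. Number the darts of $G$ in order along the knot, followed by the two darts of the tie.
> 2. For each starting dart on $D'$ and each direction:
>    1. Number the darts of $G'$ along the knot accordingly, followed by the darts of the tie.
>    2. List the patterns of increasing alignments of size at most $m$ (Proposition 1).
>    3. If one of them has cost at most $k$ (Lemma 4), accept.
> 3. Reject.

**Theorem 1.** *For knot diagrams, REIDEMEISTER DISTANCE can be decided in time $2^{O(k\log k)}n^2\log n$.*

*Proof.* If Algorithm 1 accepts, then the distance is at most $k$ by Lemma 2.

Conversely, suppose that the distance is at most $k$, and take the alignment of Lemma 3. It is increasing when $G'$ is numbered, in the matching direction, from the image of the first frozen dart of $G$. If no dart is frozen, it is increasing for every numbering. Its pattern is therefore listed, and the algorithm accepts.

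The numbering of $G$ has at most one jump, step 2 has $O(n)$ iterations, and $m=O(k)$. The time bound follows. ∎

## 5 Extensions to links

### 5.1 Links with few components

Choosing a starting dart on every component would cost a factor $n^c$. We avoid this by treating loosely connected parts of the diagram separately.

**Theorem 2.** *For diagrams with $c$ components, REIDEMEISTER DISTANCE can be decided in time $(k+c)^{O(k+c)}n^2\log n$.*

*Proof.* We again accept only after finding the pattern of an alignment of cost at most $k$, so acceptance is always correct. Suppose that the answer is yes, and consider the alignment of Lemma 3.

*Groups.* Join two link components if they share a frozen crossing, and call the resulting connected classes *groups*. We try all $c^{O(c)}$ possibilities for the groups and for the pairing of the components of $D$ and $D'$.

Call a vertex *foreign* if it is an end of a tie or a crossing between different groups. For the correct choice, no foreign vertex is frozen, so each graph has at most $m$ darts at foreign vertices. Also, each group is connected in both diagrams. We discard all choices that fail these tests.

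For a group $\Gamma$, let $G_\Gamma$ and $G'_\Gamma$ be the subgraphs formed by the edges on its components. Foreign vertices have degree two in these subgraphs. Give every dart at a foreign vertex a color of its own, which prevents it from being frozen. Any alignments of the pairs $(G_\Gamma,G'_\Gamma)$, one for each group, combine to an alignment of $G$ and $G'$. The alignment of Lemma 3 arises in this way.

*Combining patterns.* The patterns of the parts determine the pattern of the combined alignment. They give $\alpha$ outside the ties, and the rotation at loose vertices that are not foreign. They also give the rotation on ports, by Lemma 1, because each connected piece of the frozen subgraph lies in one group. The ties, and the rotations and original colors at foreign vertices, are read from $G$ and $G'$ by means of the private colors.

There are $m^{O(j)}$ patterns of size $j$. So only $m^{O(m)}$ combinations have total size at most $m$, and we test each by Lemma 4.

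*Numberings.* To apply Proposition 1, it remains to produce, for each group, $m^{O(c)}n$ pairs of numberings such that one of them makes $\psi$ increasing. A group with one component is treated like a knot.

For a larger group, guess an order $C_1,C_2,\dots$ of its components, and for each $i>1$ an earlier component that shares a frozen crossing with $C_i$. We shall find a frozen dart $a_i$ on each $C_i$, together with $\psi(a_i)$. We then number the components in turn, starting on $C_i$ at $a_i$ and on its partner at $\psi(a_i)$, in the directions in which these darts point. This makes $\psi$ increasing and creates at most $c$ jumps.

Take any $m+1$ darts of $C_1$, or all of them if there are fewer. One of these is frozen. We guess it as $a_1$, and we guess $\psi(a_1)$ among $O(n+c)$ darts.

For $i>1$, we similarly guess a frozen crossing among at most $m+1$ crossings of $C_i$ with the chosen earlier component. Let $d$ be a dart of the earlier component at this crossing. The positions of $d$ and $\psi(d)$ along their components differ by at most $m$, so there are at most $2m+1$ candidates for $\psi(d)$. Set $a_i=\sigma d$, so that $\psi(a_i)=\sigma'\psi(d)$.

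This gives $m^{O(c)}n$ choices for each group, and the total time is $m^{O(m)}n^2\log n$. ∎

### 5.2 Links with many components

**Theorem 3.** *For general link diagrams, REIDEMEISTER DISTANCE is W[2]-hard parameterized by $k$.*

Let $(U,\mathcal F,\kappa)$ be an instance of SET COVER, with $\kappa\le|\mathcal F|$. Put
$$\ell=2\kappa+1,\qquad k=164\,\ell+2\kappa .$$
The two diagrams are built from tokens, boxes and locks.

**Tokens.** A *token* is a tiny standard diagram of a $(2,j)$ torus knot, where $j>3k$ is odd. We use polynomially many *types* of tokens. Different types receive different values of $j$, and hence are different knots.

**Boxes.** A *box* consists of two simple closed curves, one lying over the other. They cross four times, so that their disks overlap in two pieces and enclose a *hole*. One type II move opens the hole to the outside, and another closes it.

**Locks.** A *lock* consists of 31 simple closed curves, which are the boundaries of the following disks. We use the same letter for a disk and its boundary.

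- $R=[-16,0]\times[-8,13]$ and $S=[-20,-15]\times[0,6]$.
- $W=[-14,12]\times[-6,z]$, where the height $z$ varies.
- $P_1\subset\dots\subset P_{13}$ are strictly nested thin convex neighborhoods of the segment from $(-1,3)$ to $(10,14)$.
- $Q_1\subset\dots\subset Q_{13}$ are such neighborhoods of the segment from $(-12,-4)$ to $(1,9)$.
- $X$ has an *arm*, a thin neighborhood of the path $(6,16),(6,18),(-19,18),(-19,5)$. It may also have a *head*, the quadrilateral $(-11,-2),(-9,-2),(9,16),(4,16)$.
- $Y$ has an arm along the path $(14,1),(14,-10),(-19,-10),(-19,1)$. It may also have a head, the quadrilateral $(14,1),(14,12),(7,12),(-3,2)$.

In the *initial position*, $z=0$, and $X$ has its head while $Y$ does not. In the *final position*, $z=10$, and $Y$ has its head while $X$ does not.

The curve $W$ passes over all other curves. The curves $X$ and $Y$ pass over all except $W$, and $S$ passes over $R$. Each $P_i$ and each $Q_i$ crosses $R$ twice, once over and once under, so these two crossings have the same sign.

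The following table shows what meets the right side of $R$.

| Height | Object |
|---|---|
| $-6$ and $z$ | the curve $W$ |
| $31/17$ to $5$ | the head of $Y$ |
| near $4$ | the curves $P_i$ |
| $7$ to $56/5$ | the head of $X$ |
| near $8$ | the curves $Q_i$ |

Initially, the union of the disks $R,S,X$ has one hole $H_X$. It contains the point $(-8,15)$, which we call the *exit*. In the final position, the union of the disks $R,S,Y$ has one hole $H_Y$. It contains the point $(-8,-9)$, which we call the *entry*. The entry lies in the unbounded face of the initial position, and the exit lies in the unbounded face of the final position.

**Markers.** To distinguish the curves of boxes and locks, we add *markers*. These are tokens, each of a type used nowhere else. A box has one marker in each of its disks, outside the other disk. A lock has markers at $(-8,-7)$, $(-18,3)$, $(6,-3)$, $(0,18)$ and $(0,-10)$. For each $i$, it also has one in $P_i\setminus P_{i-1}$ near $(10,14)$ and one in $Q_i\setminus Q_{i-1}$ near $(-12,-4)$, where $P_0=Q_0=\emptyset$. Different curves surround different nonempty sets of markers, and these sets are the same in both positions.

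**Lemma 7.** *A lock can be taken from its initial to its final position by 164 moves that avoid the markers, the entry and the exit.*

*Proof.* We perform three upward sweeps, each with a nearly horizontal segment in general position.

First, grow the head of $Y$. The curve $Y$ meets $R$ and each $P_i$, in 14 moves of type II. It passes over the 26 crossings of the $P_i$ with $R$.

Second, raise $z$ from 0 to 10. The curve $W$ meets $Y$ and each $P_i$, and leaves each $Q_i$, in 27 moves of type II. It passes over 55 crossings on $R$: 52 with the $P_i$ and $Q_i$, two with $Y$, and one with $X$.

Third, retract the head of $X$. The curve $X$ leaves each $Q_i$, and then $W$ and $R$, in 15 moves of type II. It passes the 26 crossings of the $Q_i$ with $R$, and one crossing of $W$ with $R$.

Our choice of upper strands permits all these moves. Their number is $40+82+42=164$. ∎

**The diagrams.** Place $\ell$ locks, and one box for each $F\in\mathcal F$, side by side with their markers. The locks are in the initial position in $D$ and in the final position in $D'$. For each $i\in[\ell]$, add the following tokens.

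- For each $u\in F\in\mathcal F$, a token of type $(u,i)$ lies in the hole of box $F$ in both diagrams.
- For each $u\in U$, one more token of type $(u,i)$ lies at the exit of lock $i$ in $D$, and at its entry in $D'$.
- A token $x_i$ of a new type lies at the exit of lock $i$ in $D$, and in the unbounded face of $D'$.
- A token $y_i$ of a new type lies in the unbounded face of $D$, and at the entry of lock $i$ in $D'$.

The construction takes polynomial time.

Now consider any sequence of at most $k$ moves from $D$ to $D'$. At most $3k$ crossings of $D$ lie in the disks of the moves. So each token has a crossing outside all these disks. We fix one and call it the *pin* of the token.

Moves preserve the knot type of each component and its winding number around each pin of another component. Orient the curves of the boxes and locks counterclockwise in $D$. By the choice of markers, each of these curves ends as the curve of the same name in $D'$, again oriented counterclockwise.

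A move is *internal* to a set of curves if all its strands belong to that set. Any other move changes the subdiagram formed by the set only by an isotopy supported in the disk of the move. This isotopy fixes all pins.

**Lemma 8.** *Every lock has at least 164 internal moves. If it has exactly 164, then no token starts at its exit and ends at its entry.*

*Proof.* Consider a lock with at most 164 internal moves, and disregard all other curves. We follow crossings through type III moves in the natural way. Write $w_C(x)$ for the winding number of a curve $C$ around a point $x$.

*Step 1: 160 moves are forced.* The number of crossings between two curves changes only through type II moves between them. It must change for the 56 pairs
$$(Y,P_i),\ (W,P_i),\ (W,Q_i),\ (X,Q_i),\quad (Y,R),\ (Y,W),\ (X,R),\ (X,W).$$

For distinct curves $A,R,C$, consider the sum of $\operatorname{sign}(x)\,w_C(x)$ over the crossings $x$ of $A$ with $R$. (A similar triple-point invariant appears in [8].) The sum is unchanged by a move whose disk misses $C$, because $w_C$ is constant on the disk and the sum of the signs there is preserved. It is also unchanged if the disk misses $A$ or $R$. So it changes only through type III moves on $(A,R,C)$, and then by one. It must change by two for each of the 52 triples
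$$(P_i,R,Y),\ (P_i,R,W),\ (Q_i,R,W),\ (Q_i,R,X).$$

Select one move for each pair and two for each triple. These are 160 distinct moves. Call the other internal moves *spare*. There are at most four spare moves, and they involve at most 12 curves. Hence some $P=P_i$ and some $Q=Q_j$ take part in no spare move.

Consequently, the crossings $p_1,p_2$ of $P$ with $R$ and $q_1,q_2$ of $Q$ with $R$ persist and keep their cyclic order along $R$. At each of them, $w_W$ goes from 0 to 1. So each takes part in exactly one type III move with $W$. Call these four moves *passages*.

*Step 2: signatures.* The *signature* of a crossing $x$ on neither $X$ nor $Y$ is $(w_X(x),w_Y(x))$. It changes only when $x$ takes part in a type III move with $X$ or $Y$, and then by one in the corresponding coordinate.

The only crossings of $W$ with $P$ are the two created by the selected type II move. They take part in no move with $X$ or $Y$, since such a move would be spare. So they always have their final signature $(0,1)$. Likewise, the crossings of $W$ with $Q$ always have their initial signature $(1,0)$.

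The three crossings in a passage have equal signatures. Thus the crossing of $W$ with $R$ has signature $(0,1)$ in a passage of $p_1$ or $p_2$, and signature $(1,0)$ in a passage of $q_1$ or $q_2$.

*Step 3: the spare moves.* Consider the lifetimes of all crossings of $W$ with $R$. Join two lifetimes whenever a type II move creates or removes both crossings. This forms paths and cycles, which we call *tracks*. Along a track, the signature changes only at type III moves on $(W,R,X)$ or $(W,R,Y)$. All such moves are spare, as are all type II moves on $(W,R)$.

We claim that no cyclic track contains a passage. The points $p_1,p_2,q_1,q_2$ cut the circle parameterizing $R$ into four arcs, and a track changes arcs only in a passage. Each of the four points is passed only once. So a cyclic track that contains one passage contains all four, and has both signatures $(0,1)$ and $(1,0)$. This requires four spare moves of type III in addition to two of type II, which is too many.

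So the passages lie on paths. Each end of a path lies in the initial or final position, where the signature is $(0,0)$. The path through the passage of $p_1$ therefore needs two moves on $(W,R,Y)$. The path through the passage of $q_1$ needs two moves on $(W,R,X)$.

Hence there are exactly 164 internal moves, and these four are the only spare ones. In particular:

- all curves remain simple, and $X$ never meets $Y$;
- $S$ takes part in no internal move;
- the only crossings of $W$ with $R$ are the two initial ones.

*Step 4: both holes exist at the same time.* Cut $R$ at a crossing with $S$, which no other crossing ever passes. Along the resulting interval, we initially see the two crossings with $W$, then $p_1,p_2$, and then $q_1,q_2$. So the first passage involves $P$. Let $\tau$ be the moment just before it.

The only move internal to $\{R,S,Y\}$ is the selected type II move on $(Y,R)$. Before this move, the disks $Y$ and $R$ are disjoint. By Step 2, a point of $R$ lies inside $Y$ at time $\tau$. So the move precedes $\tau$, and the hole $H_Y$ exists from time $\tau$ onward, always containing the same pins.

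Similarly, the only move internal to $\{R,S,X\}$ is the type II move on $(X,R)$, after which these two disks are disjoint. A point of $R$ lies inside $X$ during the passage of $q_1$, so the move comes after $\tau$. Thus the hole $H_X$ exists up to time $\tau$, always containing the same pins.

*Step 5: the holes are disjoint.* At time $\tau$, the holes $H_X$ and $H_Y$ are cut off from the exterior of the disk $R\cup S$ by an arc of $X$ and an arc of $Y$. These arcs are disjoint, so the holes are nested or disjoint.

If this is lock $i$, then the pin of $x_i$ lies in $H_X\setminus H_Y$, and the pin of $y_i$ lies in $H_Y\setminus H_X$. So the holes are disjoint. A token that starts at the exit and ends at the entry would have its pin in both. ∎

*Proof of Theorem 3.* Suppose that at most $\kappa$ sets cover $U$. Open their boxes. By an isotopy, bring one token of each type $(u,i)$ from an open box to the entry of lock $i$, and bring $y_i$ there as well. Apply Lemma 7 to every lock. The exits now lie in the unbounded face, so the tokens there can replace the borrowed ones. Close the boxes. This gives $D'$ after at most $164\ell+2\kappa=k$ moves.

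Conversely, suppose that at most $k$ moves suffice. A move is internal to at most one lock or box. By Lemma 8, at most $2\kappa$ moves remain after counting 164 for each lock. Since $\ell>2\kappa$, some lock $i$ has exactly 164 internal moves.

A box cannot have exactly one internal move. A move of type I or II would change its number of crossings, and two simple curves admit no move of type III. So at most $\kappa$ boxes have internal moves. Every other box keeps the pins in its hole.

Let $u\in U$, and consider the token of type $(u,i)$ that ends at the entry of lock $i$. By Lemma 8, it did not start at the exit. It therefore started in the hole of a box $F$ with $u\in F$, and this box has an internal move. Hence the boxes with internal moves give a cover of size at most $\kappa$.

Since $k=330\kappa+164$, this is a parameterized reduction. ∎

**Remark.** All three theorems also hold for diagrams on the sphere. For the algorithms, choose the point $\infty$ arbitrarily in the complement of each diagram, and erase it from the pictures together with the ties. The proofs are otherwise unchanged. For the reduction, add a token of a new type in the unbounded face of both diagrams, and use its pin as $\infty$.

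## 6 Concluding remarks

Parameterized by the number of moves, REIDEMEISTER DISTANCE is fixed-parameter tractable for knots and W[2]-hard for links. It is tractable again when the number of components is added to the parameter. Three questions remain open.

- The diagrams in Theorem 3 are highly disconnected, and the proof depends on exchanging identical split components. Is the problem fixed-parameter tractable in $k$ alone for non-split links with any number of components?
- Can the running time for knots be improved to $2^{O(k)}n^{O(1)}$? One obstacle is the family $\mathcal H$, which spends $\Theta(\log k)$ bits to recognize each new crossing.
- Algorithm 1 tries every starting point on $D'$. Can the dependence on $n$ be made near-linear?

## References

1. N. Alon, R. Yuster and U. Zwick. Color-coding. *J. ACM* 42, 1995.
2. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41, 1994.
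3. H. L. Bodlaender, P. G. Drange, M. S. Dregi, F. V. Fomin, D. Lokshtanov and M. Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth. *SIAM J. Comput.* 45, 2016.
4. V. Bouchitté, F. Mazoit and I. Todinca. Chordal embeddings of planar graphs. *Discrete Math.* 273, 2003.
5. A. Coward and M. Lackenby. An upper bound on Reidemeister moves. *Amer. J. Math.* 136, 2014.
6. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms.* Springer, 2015.
7. A. de Mesmay, Y. Rieck, E. Sedgwick and M. Tancer. The unbearable hardness of unknotting. *Adv. Math.* 381, 2021.
8. R. Fenn and P. Taylor. Introducing doodles. In *Topology of Low-Dimensional Manifolds*, Lecture Notes in Math. 722, 1979.
9. J. Hass and J. C. Lagarias. The number of Reidemeister moves needed for unknotting. *J. Amer. Math. Soc.* 14, 2001.
10. J. Hass and T. Nowik. Unknot diagrams requiring a quadratic number of Reidemeister moves to untangle. *Discrete Comput. Geom.* 44, 2010.
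11. P. N. Klein. A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. *SIAM J. Comput.* 37, 2008.
12. D. Koenig and A. Tsvietkova. NP-hard problems naturally arising in knot theory. *Trans. Amer. Math. Soc. Ser. B* 8, 2021.
13. M. Lackenby. A polynomial upper bound on Reidemeister moves. *Ann. of Math.* 182, 2015.
14. M. Lackenby. A polynomial upper bound on Reidemeister moves for each link type. arXiv:2602.09923, 2026.
15. C. Legrand-Duchesne, A. Rai and M. Tancer. Parameterized complexity of untangling knots. In *ICALP 2022*, LIPIcs 229, 88:1–88:17.
16. M. Naor, L. J. Schulman and A. Srinivasan. Splitters and near-optimal derandomization. In *FOCS 1995*.
17. E. Ukkonen. Algorithms for approximate string matching. *Inform. and Control* 64, 1985.
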